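\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\title{Rank-based change-point analysis under long-range dependence: optimal weights and general scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rank statistics of long-range dependent subordinated Gaussian sequences with Hurst index $H$. We give a necessary and sufficient condition on a weight function for the reduction principle for the sequential empirical process of the ranks to hold in the weighted supremum norm. For power weights the critical exponent is $H$, whereas earlier results required an exponent below $1/3$ and further restrictions. We then derive the limit of rank-based change-point statistics for all scores that converge in $L^p$ for some $p>1/H$, in particular for all square-integrable score functions. This range of $p$ is optimal. No smoothness, monotonicity or bounded variation is required of the scores, and no spectral condition is imposed on the Gaussian sequence. For square-integrable scores, finite Fisher information suffices to treat local alternatives.
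\end{abstract}

\section{Introduction}

Suppose that we observe $X_1,\dots,X_n$ and want to test whether all observations have the same distribution, against the alternative that their location shifts at an unknown time. Write $R_i=\sum_{j\le n}1_{\{X_j\le X_i\}}$ for the ranks and let $a_n(1),\dots,a_n(n)$ be scores with average $\bar a_n$. A rank test rejects for large values of
\[
S_n(a)=\max_{1\le k<n}|S_{k,n}(a)|,\qquad S_{k,n}(a)=\sum_{i=1}^k\bigl(a_n(R_i)-\bar a_n\bigr).
\]

For independent data, the theory of H\'ajek (1961, 1962) covers linear rank statistics with any square-integrable score function, under the hypothesis and under local shifts of a density with finite Fisher information. It rests on the uniform distribution of the ranks, which is lost under dependence.

For long-range dependent subordinated Gaussian data, Dehling, Rooch and Taqqu (2013, 2017) treat Wilcoxon scores by means of the reduction principle of Dehling and Taqqu (1989). The most general results that we know of are due to Betken and Wendler (2022). Building on Buchsteiner (2015), they prove a reduction principle for the sequential empirical process of the ranks with weight $\min\{x,1-x\}^{\lambda}$. They assume $\lambda<1/3$ and three growth conditions, one of which forces $\lambda\le(1-H)/2$. Here $H\in(1/2,1)$ is the Hurst index. Integration by parts then gives the limit of $S_n(a)$ for $a_n(j)=h(j/(n+1))$, provided that $h$ is locally of bounded variation and
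\begin{equation}\label{BW}
\int_0^1\min\{x,1-x\}^{\lambda}\,|dh|(x)<\infty .
\end{equation}

We work in the same model and have two aims. The first is to determine exactly which weights are admissible. It turns out that every $\lambda<H$ is, and no $\lambda>H$. Even the optimal weight reaches only score functions of locally bounded variation. The second aim is to remove this restriction and so obtain H\'ajek's class of scores under long-range dependence. This needs a different method. We split the scores into frequency bands and show that, within a band, distant parts of the ordered sample make almost uncorrelated contributions.

Section 2 fixes the setting. Section 3 states the results under the hypothesis and under local alternatives. All proofs are given in the appendix.

\section{Preliminaries}

\subsection{Weights and scores}

A \emph{weight} is a function $Q:(0,1)\to(0,\infty)$ that is nondecreasing on $(0,1/2]$ and satisfies $Q(x)=Q(1-x)$. The sequential empirical process of the ranks is
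\[
\hat G_k(x-)-\frac kn\hat G_n(x-),\qquad \hat G_k(x)=\sum_{i=1}^k1_{\{R_i\le(n+1)x\}}.
\]
Our only condition on the scores is the following, with $H$ as in Section 2.2.

\begin{assumption}\label{scores}
For some $p\in(1/H,\infty)$, the functions $x\mapsto a_n(\lceil nx\rceil)$ converge in $L^p(0,1)$ to a function $h$.
\end{assumption}

\begin{example}
Since $H>1/2$, the value $p=2$ is always allowed. Every $h\in L^p$ arises, for instance from $a_n(j)=n\int_{(j-1)/n}^{j/n}h(x)\,dx$. If \eqref{BW} holds with $\lambda<1/2$, then $|h(x)|\le C\min\{x,1-x\}^{-\lambda}$. By dominated convergence, the scores $h(j/(n+1))$ then satisfy Assumption \ref{scores} with $p=2$.
\end{example}

\subsection{Long-range dependence}

Let $H_q$ be the Hermite polynomial of degree $q$ with leading coefficient one.

\begin{assumption}\label{model}
We have $Y_i=G(\xi_i)$, where $G$ is measurable and $(\xi_i)$ is a stationary standard Gaussian sequence with autocovariances $\gamma(k)\sim k^{-D}L(k)$, for some $D\in(0,1)$ and a slowly varying function $L$. The distribution function $F$ of $Y_1$ is continuous. With
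\[
J_q(x)=\E\bigl[1_{\{F(Y_1)\le x\}}H_q(\xi_1)\bigr],\qquad x\in[0,1],
\]
the Hermite rank $r=\min\{q\ge1:J_q\not\equiv0\}$ satisfies $rD<1$.
\end{assumption}

Put $H=1-rD/2$ and
\[
\cH_q(k)=\sum_{i\le k}H_q(\xi_i),\qquad d_n^2=\Var\cH_r(n),\qquad \cB_n(k)=\cH_r(k)-\frac kn\cH_r(n).
\]
Then $d_n$ is asymptotically proportional to $n^HL(n)^{r/2}$. Moreover, $d_n^{-1}\cH_r(\lfloor n\cdot\rfloor)$ converges in distribution in $D[0,1]$ to the Hermite process $Z_{r,H}$, which has continuous paths; see Dobrushin and Major (1979) and Taqqu (1979). We also have
\begin{equation}\label{higher}
\max_{k\le n}|\cH_q(k)|=o_P(d_n)\qquad\text{for }q>r.
\end{equation}
Indeed, $\Var\cH_q(l)\le Cl^{2H'}$ for some $H'\in(1/2,H)$, and a decomposition into dyadic blocks bounds the $L^2$ norm of the maximum by $Cn^{H'}$.

Let $N_k(x)=\sum_{i\le k}1_{\{F(Y_i)\le x\}}$. Theorem 3.1 of Dehling and Taqqu (1989) gives
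\begin{equation}\label{DT}
\max_{k\le n}\sup_{0\le x\le1}\Bigl|N_k(x)-kx-\frac{J_r(x)}{r!}\cH_r(k)\Bigr|=o_P(d_n).
\end{equation}

\section{Main Results}

\subsection{Asymptotic behavior under stationarity}

In this subsection $X_i=Y_i$. We first characterize the weights that may be inserted in \eqref{DT}.

\begin{proposition}\label{emp}
Let Assumption \ref{model} hold and let $Q$ be a weight. Then
\[
\max_{0\le k\le n}\sup_{0<x<1}\frac1{d_nQ(x)}\Bigl|N_k(x)-kx-\frac{J_r(x)}{r!}\cH_r(k)\Bigr|=o_P(1)
\]
if and only if $d_nQ(1/n)\to\infty$.
\end{proposition}

\begin{remark}
For $\E|Y_1|^\delta<\infty$, Buchsteiner (2015) proves the reduction principle on the original scale with the factor $(1+|y|)^{\delta/3}$, and conjectures that $\delta/2$ is possible. Since $(1+|y|)^\delta\min\{F(y),1-F(y)\}$ is bounded, Proposition \ref{emp} allows every exponent below $H\delta$. This confirms the conjecture for continuous $F$.
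\end{remark}

The same condition governs the ranks.

\begin{theorem}\label{weights}
Let Assumption \ref{model} hold and let $Q$ be a weight. Then
\[
\max_{0\le k\le n}\sup_{0<x<1}\frac1{d_nQ(x)}\Bigl|\hat G_k(x-)-\frac kn\hat G_n(x-)-\frac{J_r(x)}{r!}\cB_n(k)\Bigr|=o_P(1)
\]
if and only if $d_nQ(1/n)\to\infty$. For $Q(x)=\min\{x,1-x\}^\lambda$ this means that $\lambda<H$, or that $\lambda=H$ and $L(n)\to\infty$.
\end{theorem}

Our main result is a reduction principle for scores without any regularity. Let
\[
\mu(h)=\E\bigl[h(F(Y_1))H_r(\xi_1)\bigr].
\]

\begin{theorem}\label{main}
Under Assumptions \ref{scores} and \ref{model},
\[
\max_{0\le k\le n}\Bigl|S_{k,n}(a)-\frac{\mu(h)}{r!}\cB_n(k)\Bigr|=o_P(d_n).
\]
\end{theorem}

The continuous mapping theorem now gives the limit of the test statistic.

\begin{corollary}
Under Assumptions \ref{scores} and \ref{model},
\[
d_n^{-1}S_n(a)\overset{\mathcal D}{\longrightarrow}\frac{|\mu(h)|}{r!}\sup_{0\le t\le1}|Z_{r,H}(t)-tZ_{r,H}(1)|.
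\]
\end{corollary}

\begin{remark}
The range $p>1/H$ in Theorem \ref{main} cannot be enlarged. Start from scores satisfying Assumption \ref{scores} and add $d_n$ to $a_n(1)$. If $R_{i^*}=1$, this changes $S_{k,n}(a)$ by $d_n(1_{\{i^*\le k\}}-k/n)$. The change has modulus at least $d_n/4$ for $k=i^*$ or $k=i^*-1$, so the conclusion fails. In $L^p$, the scores change by $d_nn^{-1/p}$. This tends to zero if $p<1/H$, and also if $p=1/H$ and $L(n)\to0$. We do not decide whether $p=1/H$ suffices when $L$ is bounded away from zero. The same threshold occurs for partial sums of infinite-variance functionals in Sly and Heyde (2008).
\end{remark}

\subsection{Asymptotic behavior under local alternatives}

Now fix $\tau\in(0,1)$ and let the observations be
\begin{equation}\label{alt}
X_i=Y_i+\Delta_n1_{\{i>k_0\}},\qquad k_0=\lfloor n\tau\rfloor,\quad 1\le i\le n.
\end{equation}

\begin{theorem}\label{local}
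Let Assumptions \ref{scores} and \ref{model} hold, and let $n\Delta_n/d_n\to c_0\in\mathbb R\setminus\{0\}$. Suppose that $F$ has an absolutely continuous density $f$ with
\[
\int_{\{f>0\}}|f'/f|^{p/(p-1)}f\,dy<\infty,
\]
and put $\alpha(h)=\int h(F(y))f'(y)\,dy$. Then
\[
\sup_{0\le t\le1}\Bigl|\frac{S_{\lfloor nt\rfloor,n}(a)}{d_n}-\frac{\mu(h)}{r!}\frac{\cB_n(\lfloor nt\rfloor)}{d_n}-c_0\alpha(h)(\min\{t,\tau\}-t\tau)\Bigr|=o_P(1).
\]
\end{theorem}

For $p=2$, the condition on $f$ is finiteness of the Fisher information. It takes the place of the three uniform conditions on $F$ and $f$, and of the growth conditions, in Theorem 3.2 of Betken and Wendler (2022).

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{local},
\[
d_n^{-1}S_n(a)\overset{\mathcal D}{\longrightarrow}\sup_{0\le t\le1}\Bigl|\frac{\mu(h)}{r!}\bigl(Z_{r,H}(t)-tZ_{r,H}(1)\bigr)+c_0\alpha(h)(\min\{t,\tau\}-t\tau)\Bigr|.
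\]
\end{corollary}

\subsection{Asymptotic relative efficiency for level shifts}

Let $f$ have finite Fisher information, and let $h\in L^2$ with $\mu(h)\neq0$. By Corollary \ref{cor}, the local power depends on $h$ only through $\alpha(h)/\mu(h)$. This ratio of linear functionals is constant if $(f'/f)(Y_1)$ is a multiple of $\E[H_r(\xi_1)\mid Y_1]$, and it is unbounded otherwise. For $G(x)=x$ it equals $-1$. Thus the equal efficiency of rank tests for Gaussian data, found by Betken and Wendler (2022), extends to all such $h$.

\appendix
\section{Proofs}

Throughout, $n$ is large and $c,C$ are positive constants that do not depend on $n$. A quantity is \emph{negligible} if it is $O(n^{-B})$ for every $B$, uniformly in the parameters under consideration. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Polynomially many such events hold simultaneously w.o.p.

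If $|\gamma(k)|=1$ for some $k\neq0$, then the same holds for all multiples of $k$, which is impossible. So we can fix $\kappa\in(0,1)$ and an integer $M$ with
\[
|\gamma(k)|\le(1+|k|)^{-\kappa}\quad\text{for all }k,\qquad M>\max\{r,16/\kappa\}.
\]

\subsection{Gaussian inequalities}

Let $(\zeta_j)$ be an $\mathbb R^d$-valued sequence whose $d$ coordinates are independent copies of $(\xi_j)$. For a function $w$ on $\mathbb R^d$, let $\|w\|_p$ be the $L^p$ norm of $w(\zeta_1)$. We say that $w$ has \emph{order} $l$ if its Hermite components of degree less than $l$ vanish.

The operator $T_\beta w(x)=\E w(\sqrt\beta x+\sqrt{1-\beta}\,\zeta_1)$ multiplies the component of degree $q$ by $\beta^{q/2}$. The inequality of Nelson (1973) states that $\|T_\beta w\|_2\le\|w\|_{1+\beta}$. It implies that all moments of Gaussian polynomials of bounded degree are comparable. It also gives
\begin{equation}\label{hyp}
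\|T_\beta w\|_2\le\Bigl(\frac\beta{p-1}\Bigr)^{l/2}\|w\|_p\qquad\text{if $w$ has order $l$, $1<p\le2$, $\beta\le p-1$.}
\end{equation}
We further use Theorem 1(i) of Chen, Dafnis and Paouris (2015). If $\eta_1,\dots,\eta_l$ are centered, jointly Gaussian vectors whose covariance matrix $(\Gamma_{ij})$ is at most $\operatorname{diag}(p_j\Gamma_{jj})$ in the semidefinite order, then
\begin{equation}\label{CDP}
\E\prod_j|w_j(\eta_j)|\le\prod_j\bigl(\E|w_j(\eta_j)|^{p_j}\bigr)^{1/p_j}.
\end{equation}

\begin{lemma}\label{product}
Let $A$ be a set of at most $m$ indices, partitioned into $A_0$ and $A_1$. Let $\rho_j$ be the $L^2$ norm of the projection of $\xi_j$ onto the span of $\{\xi_i:i\in A_0\}$, and put
\[
\sigma_j=\sum_{i\in A\setminus\{j\}}|\gamma(i-j)|,\qquad\beta_j=\sigma_j+m\rho_j^2.
\]
If $\beta_j\le1$ for all $j\in A_1$, then for complex functions $w_j$ with all moments finite,
\[
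\Bigl|\E\prod_{j\in A}w_j(\zeta_j)\Bigr|\le\prod_{j\in A_0}\|w_j\|_{1+\sigma_j}\prod_{j\in A_1}\|T_{\beta_j}w_j\|_2.
\]
\end{lemma}

\begin{proof}
Projecting onto the orthogonal complement of the span gives
\[
\Var\sum_{j\in A}t_j\xi_j\ge\Var\sum_{j\in A_1}t_j\xi_j-m\sum_{j\in A_1}\rho_j^2t_j^2\ge\sum_{j\in A_1}(1-\beta_j)t_j^2.
\]
We may therefore write, in distribution, $\zeta_j=\eta_j$ for $j\in A_0$ and $\zeta_j=\eta_j+\sqrt{1-\beta_j}\,\eta_j'$ for $j\in A_1$. Here $(\eta_j)$ is Gaussian, and the $\eta_j'$ are standard normal vectors, independent of each other and of $(\eta_j)$. Integrating out the $\eta_j'$ turns the factors in $A_1$ into $T_{\beta_j}w_j(\eta_j/\sqrt{\beta_j})$, or into constants if $\beta_j=0$. The cross-covariances of the $\eta_j$ are those of the $\zeta_j$. By diagonal dominance, \eqref{CDP} applies with $p_j=1+\sigma_j$ on $A_0$ and $p_j=2$ on $A_1$.
\end{proof}

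\begin{lemma}\label{sum}
Let $\omega\ge0$ on $\{1,\dots,n\}$ with $\sum_j\omega(j)\le\Omega$, where $\Omega\ge1$. Then, summing over subsets $P$ of $\{1,\dots,n\}$,
\[
\sum_{|P|=s}\prod_{j\in P}\bigl(\dist(j,P\setminus\{j\})^{-2}+\omega(j)\bigr)\le(6\Omega)^sn^{s/2}.
\]
\end{lemma}

\begin{proof}
Bound the inverse squared distance by the sum of the inverse squared gaps to the left and right neighbors in $P$, and expand into at most $3^s$ products. In each product, the chosen gaps link the ordered elements of $P$ into runs. A run of length one carries the factor $\omega$ and contributes at most $\Omega$. A run of length $l\ge2$ contributes at most $n(2\Omega)^l\le n^{l/2}(2\Omega)^l$, by summing over its first element and its gaps.
\end{proof}

The next lemma is a moment bound of a kind that goes back to Taqqu (1977).

\begin{lemma}\label{moments}
Let $w_1,\dots,w_n$ be real functions of order $M$ with $\|w_j\|_s\le C_sn^{-1/s}$ for all $s\ge2$. For each $\eps\in(0,1)$, we have $|\sum_jw_j(\xi_j)|\le n^\eps$ w.o.p.
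\end{lemma}

\begin{proof}
Fix an even $k$. After splitting the indices into a bounded number of residue classes, we may assume that $\sigma_j\le\eps$ in every set $A$ of at most $k$ indices. Expand the $k$th moment and apply Lemma \ref{product} with $A_0=\emptyset$ to each term.

An index of multiplicity $l\ge2$ contributes at most $\|w_j^l\|_{1+\eps}\le Cn^{\eps-1}$. An index of multiplicity one contributes at most $\sigma_j^{M/2}\|w_j\|_2\le Cn^{-1/2}\dist(j,A\setminus\{j\})^{-2}$. Given the repeated indices, the sum over the others is bounded, by Lemma \ref{sum} with $\omega$ the inverse squared distance to the repeated indices. Hence the $k$th moment is at most $Cn^{\eps k/2}$, and Markov's inequality applies.
\end{proof}

From now on, $K=(\log n)^{1+\kappa/2}$, so that $e^{-cK}$ is negligible.

\begin{lemma}\label{factor}
Let $\phi_1,\dots,\phi_n$ be real functions of order $M$ on $\mathbb R^d$ with $|\phi_j|\le C$, $\|\phi_j\|_2^2\le CK/n$ and $\sum_j\|\phi_j\|_2^2\le2K$. Then $V=\sum_j\phi_j(\zeta_j)$ satisfies
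\[
|\E e^{\ii V}|\le Ce^{K/100}\prod_j|\E e^{\ii\phi_j(\zeta_j)}|+e^{-K}.
\]
\end{lemma}

\begin{proof}
Let $m$ be the least even integer above $(\log n)^{1+\kappa}$. For complex $|z|\le2$, put $E_j(z)=\E e^{z\phi_j(\zeta_j)}=1+O(K/n)$ and write
\[
w_j=\frac{e^{z\phi_j}}{E_j(z)}-1=\frac{z\phi_j}{E_j(z)}+v_j.
\]
The function $v_j$ is centered and $|v_j|\le C(\phi_j^2+K/n)$. Thus, uniformly in $p\ge1$,
\[
\|v_j\|_p\le C(K/n)^{1/p},\qquad\|w_j\|_p\le C(K/n)^{1/\max\{p,2\}}.
\]
We claim that
\begin{equation}\label{cluster}
\sum_{A\subset\{1,\dots,n\},\,|A|\le m}\Bigl|\E\prod_{j\in A}w_j(\zeta_j)\Bigr|\le Ce^{|z|^2K/100}.
\end{equation}

We first bound the projections in Lemma \ref{product}. The covariance matrix of any $l$ of the $\xi_j$ has norm at most $Cl^{1-\kappa}$. If $|A_0|\le m$, expansion in an orthonormal basis of the span shows that any $l$ of the numbers $\rho_1^2,\dots,\rho_n^2$ have sum at most $Cml^{1-\kappa}$. So the $l$th largest is at most $Cml^{-\kappa}$, and
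\begin{equation}\label{proj}
\sum_{j\le n}\rho_j^{4/\kappa}\le Cm^{2/\kappa}.
\end{equation}

Given $A$, join two of its elements if their distance is at most $m^{6/\kappa}$, and call the connected components clusters. Start with $A_0$ equal to the union of the \emph{large} clusters, those with at least three elements. As long as some $j\in A\setminus A_0$ has $\rho_j>m^{-6}$ for the current $A_0$, move the least such $j$ into $A_0$ and call it \emph{absorbed}. At the end, $A_1=A\setminus A_0$ consists of two-element clusters, called \emph{pairs}, and further indices, called \emph{singles}.

Since $|\gamma(i-j)|\le\rho_j$ for $i\in A_0$, a single has $\beta_j\le m^{-4}$. For a pair $\{i,j\}$,
\[
\beta_j\le(1+|i-j|)^{-\kappa}+m^{-4}\le(1+|i-j|)^{-\kappa/2}\le2^{-\kappa/2}.
\]
Apply Lemma \ref{product} and sum over the four types of indices in the following order.

\emph{Singles.} By \eqref{hyp} with $l=1$ and $p=1+1/\log n$,
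\[
\|T_{\beta_j}v_j\|_2\le Cm^{-2}(\log n)^{1/2}K/n\le1/n.
\]
We also have $\beta_j^{M/2}\le m^{-24/\kappa}\beta_j^{2/\kappa}$ and $\beta_j\le m\dist(j,A\setminus\{j\})^{-\kappa}+m\rho_j^2$. Therefore
\[
\|T_{\beta_j}w_j\|_2\le n^{-1/2}m^{-20/\kappa}\bigl(\dist(j,A\setminus\{j\})^{-2}+\rho_j^{4/\kappa}\bigr)+n^{-1}.
\]
Expand the product over the singles, and let $P$ be the set of those taking the first term. Fix $A\setminus P$ and $A_0$. Use Lemma \ref{sum} with $\omega(j)=\dist(j,A\setminus P)^{-2}+\rho_j^{4/\kappa}$ outside $A\setminus P$ and $\omega=0$ on $A\setminus P$. By \eqref{proj}, we can take $\Omega=Cm^{2/\kappa}$, so the sum over $P$ is at most $\sum_s(Cm^{-18/\kappa})^s\le2$. The sum over the other singles is at most $(1+1/n)^n\le e$.

\emph{Pairs.} Here $\|T_{\beta_j}v_j\|_2\le\|v_j\|_{1+\beta_j}\le n^{-1/2-c}$, so
\[
\|T_{\beta_j}w_j\|_2\le(1+o(1))|z|(1+|i-j|)^{-4}\|\phi_j\|_2+n^{-1/2-c}.
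\]
The product of the two factors, summed over the at most $nm^{6/\kappa}$ possible pairs, is bounded by
\[
(1+o(1))\,2K|z|^2\sum_{l\ge2}l^{-8}+o(1)\le|z|^2K/100+1.
\]
The sum over all collections of pairs is at most the exponential of this bound.

\emph{Absorbed indices.} These belong to clusters of size at most two, so $\sigma_j\le1$ and each contributes at most $C(K/n)^{1/2}$. By \eqref{proj}, there are at most $m^C$ candidates at each step. The sum over all sequences of absorbed indices is at most $2$.

\emph{Large clusters.} In a cluster of size $l\ge3$,
\[
\sigma_j\le\min\{2^{-\kappa}(l-1),Cl^{1-\kappa}\}+m^{-5}.
\]
So the sum of $1/\max\{2,1+\sigma_j\}$ over the cluster is at least $\max\{1+c,cl^\kappa\}$, hence at least $1+cl^\kappa$ after decreasing $c$. The sum over all possible large clusters is at most
\[
\sum_{l=3}^mn(Cm^{6/\kappa})^l(K/n)^{1+cl^\kappa}=o(1),
\]
because $l\log m\le l^\kappa m^{1-\kappa}\log m$ and $m^{1-\kappa}\log m=o(\log n)$. The sum over all collections of large clusters is thus bounded. This proves \eqref{cluster}.

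Now consider the analytic function
\[
\Phi(z)=\prod_jE_j(z)\sum_{|A|\le m}\E\prod_{j\in A}w_j(\zeta_j).
\]
Without the restriction $|A|\le m$, it would equal $\E e^{zV}$. As $w_j=0$ at $z=0$, the $l$th Taylor coefficient of $\Phi$ equals $\E V^l/l!$ for $l\le m$. By \eqref{cluster}, $|\Phi|\le e^{CK}$ on $|z|\le2$, so for every $l$ the $l$th coefficient has modulus at most $e^{CK}2^{-l}$. Since $m$ is even, $|e^{\ii V}-\sum_{l<m}(\ii V)^l/l!|\le V^m/m!$. Hence
\[
|\E e^{\ii V}-\Phi(\ii)|\le3e^{CK}2^{-m}\le e^{-K},
\]
and \eqref{cluster} at $z=\ii$ finishes the proof.
\end{proof}

\subsection{An expansion for arbitrary scores}

To treat hypothesis and alternative together, let \eqref{alt} hold with any sequence $\Delta_n\to0$, possibly zero. Put
\[
\bar F=\frac{k_0}nF+\frac{n-k_0}nF(\cdot-\Delta_n),\qquad U_i=\bar F(X_i),\qquad N(x)=\sum_{i\le n}1_{\{U_i\le x\}}.
\]
Within each of the two \emph{segments} $i\le k_0$ and $i>k_0$, the variable $U_i$ is the same function of $\xi_i$. The average of the laws of the $U_i$ is uniform, so their densities are bounded by $C$. Moreover, $U_i-F(Y_i)\to0$ uniformly.

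By \eqref{CDP}, for $i\ne j$ and any interval $I$,
\begin{equation}\label{ties}
P(U_i\in I,\ U_j\in I)\le C|I|^{2/(1+2^{-\kappa})}.
\end{equation}
In particular there are no ties, and $R_i=N(U_i)$ almost surely.

\begin{lemma}\label{decor}
Fix $\eps>0$. Let $b\ge1$, $\pi/(2b)\le|\theta|,|\theta'|\le\pi$, and $0\le x<x'\le1$ with $\min\{x'-x,1-x'+x\}\ge n^{\eps-1}b^2$. For all $k,l\le n$ and all measurable $\chi,\chi':\mathbb R\to[-1,1]$,
\[
\E\bigl[\chi(\xi_k)\chi'(\xi_l)e^{\ii\theta N(x)+\ii\theta'N(x')}\bigr]
\]
is negligible.
\end{lemma}

\begin{proof}
First omit $\chi$ and $\chi'$. The exponential equals $\exp(\ii\sum_j\psi_j(\xi_j))$, where $\psi_j(\xi_j)$ is congruent modulo $2\pi$ to $\theta+\theta'$, $\theta'$ or $0$ according as $U_j\le x$, $U_j\in(x,x']$ or $U_j>x'$. Choose the three representatives in an interval of length $4\pi/3$. The second differs from the other two by at least $\pi/(2b)$. The probabilities $p_j=P(U_j\in(x,x'])$ equal $x'-x+o(1)$ and have sum $n(x'-x)$. Hence
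\begin{equation}\label{var}
\sum_j\Var\psi_j(\xi_j)\ge cb^{-2}\sum_jp_j(1-p_j)\ge cn^\eps.
\end{equation}

Write $\psi^{(q)}$ for the Hermite component of degree $q$. Every $\psi$ with at most three values satisfies
\begin{equation}\label{three}
\Var\psi(\xi_1)\le C\sum_{q\ge M}\|\psi^{(q)}\|_2^2.
\end{equation}
Otherwise, a sequence of standardized functions of this kind would converge in $L^2$ to a nonconstant polynomial. Its law would be supported on at most three points, which is impossible.

We remove the components of low degree by differencing, as in Gowers (2001). Take independent copies $\xi^{s,e}$ and $\tilde\xi^{s,e}$ of $\xi$, for $1\le s\le M$ and $e\in\{0,1\}$, as the coordinates of $\zeta$. For $\omega\in\{0,1\}^M$, let $\xi^\omega=M^{-1/2}\sum_s\xi^{s,\omega_s}$, and define $\tilde\xi^\omega$ likewise. For $t\in[0,1]$, put
\[
\psi_j^\omega=\psi_j(\xi_j^\omega)-\psi_j\bigl(t\xi_j^\omega+\sqrt{1-t^2}\,\tilde\xi_j^\omega\bigr),\qquad\phi_j=\phi_j(\zeta_j)=\sum_\omega(-1)^{|\omega|}\psi_j^\omega.
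\]
Then
\begin{equation}\label{weyl}
\bigl|\E e^{\ii\sum_j\psi_j(\xi_j)}\bigr|^{2^{M+1}}\le\E e^{\ii\sum_j\phi_j}.
\end{equation}
To see this, apply the Cauchy--Schwarz inequality once for each $s$. Then apply it once more, using that two copies of a Gaussian vector with correlation $t\ge0$ are conditionally independent and identically distributed given a common component.

A covariance computation gives
\begin{align*}
\E(\psi_j^\omega)^2&=2\sum_q(1-t^q)\|\psi_j^{(q)}\|_2^2,\\
\|\phi_j^{(q)}\|_2^2&=2^{M+1}s_q(1-t^q)\|\psi_j^{(q)}\|_2^2,\qquad s_q=\sum_{i=0}^M(-1)^i\binom Mi\Bigl(1-\frac iM\Bigr)^q.
\end{align*}
The number $s_q$ is the probability that $q$ balls, thrown at random into $M$ boxes, leave no box empty. It vanishes for $q<M$ and is at least $M!/M^M$ for $q\ge M$. So $\phi_j$ has order $M$. Since $1-t^q$ is nondecreasing in $q$, \eqref{three} yields $\E(\psi_j^\omega)^2\le C\|\phi_j\|_2^2$.

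The sum $\sum_j\|\phi_j\|_2^2$ is continuous in $t$, vanishes at $t=1$, and exceeds $K$ at $t=0$ by \eqref{var}. Choose $t$ so that it equals $K$. Its terms are constant on each segment, so $\|\phi_j\|_2^2\le CK/n$.

As $|\psi_j^\omega|\le4\pi/3$, the event $|\phi_j|>3\pi/2$ requires $|\psi_j^\omega|>2^{-M}\pi/6$ for two different $\omega$. Each of these two events has probability at most $CK/n$. The cross-covariance of the corresponding vectors $(\xi_j^\omega,\tilde\xi_j^\omega)$ is the identity times a number in $[0,1-1/M]$. By \eqref{CDP}, $P(|\phi_j|>3\pi/2)\le n^{-1-c}$. Since $1-\cos y\ge y^2/25$ for $|y|\le3\pi/2$, we obtain
\[
\sum_j\E(1-\cos\phi_j)\ge K/25-o(1).
\]
Exchanging the copies $e=0$ and $e=1$ for $s=1$ shows that $\phi_j$ is symmetric. Thus $\E e^{\ii\phi_j}=\E\cos\phi_j>0$, and $\prod_j|\E e^{\ii\phi_j}|\le Ce^{-K/25}$. By Lemma \ref{factor}, both sides of \eqref{weyl} are negligible.

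Finally, write $\chi=n\sin(\arcsin(\chi/n))$, do the same for $\chi'$, and express the sines by exponentials. At the cost of a factor $n^2$, this perturbs at most two of the $\psi_j$ by $O(1/n)$ in the supremum norm. Keep the same $t$. The new $\phi_j$ are symmetric and of order $M$, and at most two of them have changed, by $O(1/n)$. Hence \eqref{weyl}, Lemma \ref{factor} and the bound on the product still apply.
\end{proof}

Let $g_{i,q}$ be the Lebesgue density of the signed measure $\E[1_{\{U_i\in\,\cdot\,\}}H_q(\xi_i)]/q!$. It depends on $i$ only through the segment. By H\"older's inequality and duality, $\|g_{i,q}\|_{L^s}\le C_s$ for all $s<\infty$ and $q<M$. Define random signed measures on $(0,1]$ by
\[
\nu_i(dx)=\delta_{U_i}(dx)-\sum_{q=0}^{M-1}H_q(\xi_i)g_{i,q}(x)\,dx.
\]
For a bounded deterministic $\psi$, the integral $\nu_i(\psi)$ is a function of $\xi_i$ of order $M$. Put
\[
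\Lambda'(x)=\sum_{i\le n}\sum_{q<M}H_q(\xi_i)g_{i,q}(x),\qquad\Lambda(x)=\int_0^x\Lambda',\qquad\tilde N=N-\Lambda.
\]
The terms with $q=0$ add up to $n$. For $1\le q<M$, the sum of $H_q(\xi_i)$ over a segment has $L^s$ norm at most $C_sn^{1-\kappa/2}$. Hence $\E\int|\Lambda'/n-1|^s\,dx\le C_sn^{-s\kappa/2}$ for every $s\ge2$, and so
\begin{equation}\label{intensity}
\int_0^1(n/2-\Lambda'(x))_+\,dx\le1\qquad\text{w.o.p.}
\end{equation}

The following estimate is the core of Theorems \ref{main} and \ref{local}.

\begin{proposition}\label{key}
For every $\eps>0$ and every finitely supported $a:\mathbb Z\to\mathbb R$,
\[
\E\max_{k\le n}\Bigl|\sum_{i\le k}\int a(N(x))\,\nu_i(dx)\Bigr|^2\le C_\eps n^\eps\sum_ja(j)^2,
\]
where $C_\eps$ does not depend on $a$.
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} Assume that $\sum_ja(j)^2=1$ and that $\eps$ is small. It suffices to show, for $\nu=\sum_ic_i\nu_i$ with arbitrary constants $c_i\in[-1,1]$, that
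\begin{equation}\label{goal}
\E\,\nu(a\circ N)^2\le n^{10\eps}.
\end{equation}
Indeed, partition $\{1,\dots,n\}$ into dyadic blocks of a given length, and give each block an independent random sign. Then \eqref{goal} bounds the sum of the second moments of the block sums. Every set $\{1,\dots,k\}$ is a union of at most one block of each length, so the maximum costs only a factor $C\log^2n$.

Let $n^*\in[n,2n)$ be a power of two, and let $b^*$ be the least power of two whose square is at least $n^*$. Partition $[-\pi,\pi]$ into the bands $\Theta_b=\{\pi/(2b)<|\theta|\le\pi/b\}$ for $b=1,2,4,\dots,b^*/2$, and $\Theta_{b^*}=\{|\theta|\le\pi/b^*\}$. With $\hat a(\theta)=\sum_ja(j)e^{-\ii j\theta}$, the sequence $a$ is the sum of the $O(\log n)$ real functions
\[
u(y)=\frac1{2\pi}\int_{\Theta_b}\hat a(\theta)e^{\ii\theta y}\,d\theta.
\]
We fix $b$ and show that $\E\,\nu(u\circ N)^2\le n^{9.5\eps}$.

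The $l$th derivative of $u$ has norm at most $(\pi/b)^l$ in both $L^2(\mathbb R)$ and $L^\infty(\mathbb R)$. On an interval of length at least $b$, one has $\sup v^2\le C(b^{-1}\int v^2+b\int v'^2)$. Put $\delta=\eps/2$. It follows that
\begin{equation}\label{majorant}
u^*(j)=\sup_{|y-j|\le n^{2\delta}b}\bigl(|u(y)|+b|u'(y)|\bigr)\quad\text{satisfies}\quad\sum_{j\in\mathbb Z}u^*(j)^2\le Cn^{2\delta}.
\end{equation}

\emph{Step 2: a good event.} Dyadic subintervals $J$ of $(0,1]$ are taken open on the left, with left endpoint $x_J$. Those of length $1/n^*$ are called \emph{cells} and denoted by $e$. Put $[\psi]^2=\sum_e\sup_e\psi^2$. This dominates both $\sup\psi^2$ and $n\int\psi^2$. So Lemma \ref{moments} shows that $|\nu(\psi)|\le n^{\delta'}[\psi]$ w.o.p., for each deterministic $\psi$ and each $\delta'>0$. The same holds for $\sum_i\nu_i$. We deduce that w.o.p.\ all of the following hold.
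\begin{enumerate}
\item[(a)] $\sum_i|\nu_i|(e)\le n^\delta$ for all cells, and $|\tilde N(y)-\tilde N(x)|\le n^\delta(1+n|y-x|)^{1/2}$ for all $x,y$.
\item[(b)] The map $e\mapsto N(x_e)$ takes each value at most $Cn^{3\delta}$ times.
\item[(c)] For $v\in\{u,bu'\}$, all $|s|\le n$ and all dyadic $J$ with $|J|\ge1/n^*$,
\[
|\nu(1_Jv(\Lambda+s))|\le n^\delta[1_Jv(\Lambda+s)]+n^{-2}.
\]
\end{enumerate}

For (a), note that $\int_e|g_{i,q}|\le C_sn^{1/s-1}$ for all $s$, and that $\max_i|H_q(\xi_i)|\le n^{\delta'}$ w.o.p. This bounds the absolutely continuous parts. The bound on $\sum_i\nu_i(e)$ then controls the number of atoms. Increments of $\tilde N$ between endpoints of cells are handled by taking $\psi$ to be an indicator, and increments within cells by the total variation.

For (b), combine (a) with \eqref{intensity} to get $N(y)>N(x)$ whenever $n(y-x)\ge n^{3\delta}$.

For (c), observe that $\Lambda+s$ is determined by $s$ and the segment sums of the $H_q(\xi_i)$, $1\le q<M$. W.o.p.\ these parameters lie in $[-n,n]^{2M-1}$. The function $v(\Lambda+s)$ depends on them with Lipschitz constant $C$ in the supremum norm. Apply the bound for deterministic $\psi$ on a grid of mesh $n^{-6}$, and use (a) to pass to all parameters.

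\emph{Step 3: one window.} Call the dyadic intervals $I$ of length $\min\{1,b^2/n^*\}$ \emph{windows}. Each contains at most $b^2$ cells. Put
\[
\Psi_I=\int_Iu(N)\,d\nu,\qquad W_J^2=\sum_{e\subset J}\bigl(u^*(N(x_e))^2+n^{-4}\bigr).
\]
Work on the good event. Let $s$ lie between two values of $\tilde N$ on the closure of $I$. For $x\in e\subset I$, (a) gives
\[
|\Lambda(x)+s-N(x_e)|\le n^\delta+2n^\delta b\le n^{2\delta}b.
\]
By (c), $|\nu(1_Jv(\Lambda+s))|\le2n^\delta W_J$ for dyadic $J\subset I$ with $|J|\ge1/n^*$.

We now telescope over dyadic scales, as in the construction of the Young integral. With $J'$ denoting the dyadic parent of $J$,
\begin{align*}
\Psi_I={}&\int_Iu(\Lambda+\tilde N(x_I))\,d\nu+\sum_{J\subsetneq I,\ |J|\ge1/n^*}\int_{\tilde N(x_{J'})}^{\tilde N(x_J)}\nu\bigl(1_Ju'(\Lambda+s)\bigr)\,ds\\
&+\sum_{e\subset I}\int_e\bigl(u(\Lambda+\tilde N)-u(\Lambda+\tilde N(x_e))\bigr)\,d\nu.
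\end{align*}
The first term has modulus at most $2n^\delta W_I$. The term for $J$ is bounded by $Cn^{2\delta}b^{-1}(n^*|J|)^{1/2}W_J$. By the Cauchy--Schwarz inequality, the intervals of one length contribute at most $Cn^{2\delta}W_I$. By (a) and the mean value theorem, the last sum is at most $Cn^{2\delta}b^{-1}\sum_{e\subset I}W_e\le Cn^{2\delta}W_I$.

Hence $|\Psi_I|\le n^{3\delta}W_I$. By (b) and \eqref{majorant}, $\sum_IW_I^2\le Cn^{5\delta}$. Off the good event, we use $\sum_I|\Psi_I|\le|\nu|((0,1])$, which has $L^4$ norm at most $Cn$. We conclude that
\begin{equation}\label{diag}
\sum_I\E\Psi_I^2\le Cn^{11\delta}.
\end{equation}

\emph{Step 4: distant windows.} If $b=b^*$, there is only one window and we are done. Otherwise, let $I$ and $I'$ have distance at least $n^{\delta-1}b^2$ on the circle $\mathbb R/\mathbb Z$. We claim that $\E\Psi_I\Psi_{I'}$ is negligible. Since $\int|\hat a|\le2\pi$, it suffices to prove this for
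\[
\E\Bigl[\int_Ie^{\ii\theta N}\,d\nu\int_{I'}e^{\ii\theta'N}\,d\nu\Bigr],\qquad\theta,\theta'\in\Theta_b.
\]

Partition $(0,1]$ into dyadic intervals $J$ of length $\eta=(n^*)^{-B}$, with $B$ a fixed integer. On each $J$, replace $N$ by its value at the right endpoint. This changes the integrand on a set of Lebesgue measure at most $n\eta$. It changes the integrand at an atom only if two of the $U_i$ lie in the same $J$, which by \eqref{ties} has probability at most $Cn^2\eta^c$. So the expectation changes by at most $n^C\eta^c$, with $c$ and $C$ independent of $B$.

After the replacement, we have polynomially many terms
\[
c_kc_l\E\bigl[\nu_k(J)\nu_l(\tilde J)e^{\ii\theta N(x)+\ii\theta'N(x')}\bigr],\qquad x\in I,\ x'\in I'.
\]
The variable $\nu_k(J)$ is a function of $\xi_k$ with bounded moments of every order, so truncating it at level $n$ causes a negligible error. Each term is then negligible by Lemma \ref{decor}. As $B$ is arbitrary, the claim follows.

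For each $I$, the claim covers all but $Cn^\delta$ windows $I'$. With \eqref{diag}, we get $\E(\sum_I\Psi_I)^2\le Cn^{12\delta}=Cn^{6\eps}$, which is more than required.
\end{proof}

\subsection{Proofs under stationarity}

\begin{proof}[Proof of Proposition \ref{emp}]
Take $\Delta_n=0$, and fix $\eps>0$ with $1/2+3\eps<H<1-2\eps$. We have
\begin{equation}\label{decomp}
N_k(x)-kx=\sum_{i\le k}\nu_i((0,x])+\sum_{q=r}^{M-1}\frac{J_q(x)}{q!}\cH_q(k),
\end{equation}
where $|J_q(x)|\le Cx^{1-\eps}$ by H\"older's inequality. For an index set $A$ and an interval $I$,
\[
\E\Bigl(\sum_{i\in A}\nu_i(I)\Bigr)^2\le|I|\sum_{i,j\in A}|\gamma(i-j)|^M\le C|A||I|.
\]

Let $W(y)=\max_k\sup_{x\le y}|N_k(x)-kx|$. For $y\in[1/n,1]$, choose $2^l\in[ny,2ny)$ and consider the grid of points $(k,x)=(\lfloor nj2^{-l}\rfloor,yj'2^{-l})$, $0\le j,j'\le2^l$. A grid rectangle with a corner at the origin is a union of at most one rectangle from each of $(l+1)^2$ dyadic partitions. So the grid maximum of the first sum in \eqref{decomp} has $L^2$ norm at most $C(l+1)^2(ny)^{1/2}$. Since $N_k(x)$ is monotone in both variables, $W(y)$ exceeds the maximum over the grid by at most $3$. Summing over dyadic $y$ and using \eqref{higher}, we obtain
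\begin{equation}\label{W}
\sup_{1/n\le y\le1}\frac{W(y)}{V_n(y)}=O_P(1),\qquad V_n(y)=(ny)^{1/2+2\eps}+d_ny^{1-\eps}.
\end{equation}

Put $Q_0(x)=1/d_{\lceil1/x\rceil}$. Potter's bounds for regularly varying sequences give
\[
Q_0(x)\ge cx^{H+\eps},\qquad d_nQ_0(x)\ge c\min\{(nx)^{H-\eps},(nx)^{H+\eps}\}.
\]
Hence $V_n(x)\le Cd_nQ_0(x)$ for $x\ge1/(2n)$. With probability at least $1-\eta$, no $U_i$ lies in $[0,\eta/n]$, and then $W(x)\le nx\le Cd_nQ_0(x)$ on that interval. On $[\eta/n,1/n]$, we have $W(x)\le W(1/n)=O_P(1)$ and $d_nQ_0(x)\ge c\eta$. Therefore
\[
\sup_{0<x\le1}\frac{W(x)+|J_r(x)|\max_k|\cH_r(k)|}{d_nQ_0(x)}=O_P(1).
\]

If $d_nQ(1/n)\to\infty$, then $Q_0(x)/Q(x)\to0$ as $x\to0$. The supremum in the proposition, restricted to $x\le\eta$, is at most $O_P(1)\sup_{x\le\eta}Q_0(x)/Q(x)$, with the first factor independent of $\eta$. The range $x\ge1-\eta$ is treated by passing to $1-U_i$. On $[\eta,1-\eta]$, \eqref{DT} applies. Letting $n\to\infty$ and then $\eta\to0$ proves sufficiency.

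Conversely, $\E N_n(1/n)=1$, and \eqref{decomp} gives $\Var N_n(1/n)\le C+Cn^{2\eps-2}d_n^2\le C$. So with probability at least $c$, the function $N_n$ has a jump of size one in $(0,1/n)$. Since $J_r$ is continuous, the supremum is then at least $1/(2d_nQ(1/n))$. This proves necessity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $U_{(j)}$ be the order statistics, with $U_{(0)}=0$. For $j=\lceil(n+1)x\rceil-1$,
\begin{equation}\label{change}
\hat G_k(x-)-\frac kn\hat G_n(x-)=N_k(U_{(j)})-\frac knN_n(U_{(j)}).
\end{equation}
By \eqref{DT}, $U_{(j)}-x=o_P(1)$ uniformly in $x$. So \eqref{DT} and the uniform continuity of $J_r$ give the reduction on every interval $[\eta,1-\eta]$.

By \eqref{W}, uniformly in $y\in[1/n,1]$,
\[
\Bigl|\frac{N_n(y)}{ny}-1\Bigr|\le O_P(1)\bigl((ny)^{2\eps-1/2}+d_nn^{\eps-1}\bigr).
\]
If $B\ge2$ is large enough, then with probability arbitrarily close to one we have $N_n(y)\ge ny/2$ on $[B/n,1]$. On this event, $U_{(j)}\le Bj/n\le2Bx$. Thus \eqref{change} vanishes for $x<1/(n+1)$, and otherwise has modulus at most
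\[
2W(\min\{1,2Bx\})\le O_P(1)V_n(x)\le O_P(1)d_nQ_0(x),
\]
uniformly in $x$. These bounds use only $j\le(n+1)x$, so they also hold with $x$ in place of $x-$. The upper tail therefore follows by passing to $1-U_i$. Sufficiency now follows as in the preceding proof.

If $R_{i^*}=1$, then \eqref{change} jumps at $x=1/(n+1)$ by $1_{\{i^*\le k\}}-k/n$. For some $k$ this has modulus at least $1/4$. Hence the supremum in the theorem is at least $1/(8d_nQ(1/n))$, which proves necessity.
\end{proof}

Theorem \ref{main} is the case $\Delta_n=0$ of the next lemma, because then $g_{1,0}=g_{n,0}$.

\begin{lemma}\label{expansion}
Let Assumptions \ref{scores} and \ref{model} hold, and let $\Delta_n\to0$. There are random functions $\hat h_n$ with $\|\hat h_n-h\|_{L^p}=o_P(1)$ such that, uniformly in $k$,
\[
S_{k,n}(a)=\frac{\mu(h)}{r!}\cB_n(k)+\Bigl(\min\{k,k_0\}-\frac{kk_0}n\Bigr)\int_0^1\hat h_n(g_{1,0}-g_{n,0})\,dx+o_P(d_n).
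\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/p)$ with $1/p+\eta(p-1)<H$. Since $\sum_j|a_n(j)|^p\le Cn$, the scores of modulus above $n^{1/p-\eta}$ have absolute sum at most $Cn^{1/p+\eta(p-1)}=o(d_n)$. Setting them to zero changes $S_{k,n}(a)$ by $o(d_n)$, and it preserves Assumption \ref{scores} by uniform integrability. So assume $|a_n|\le n^{1/p-\eta}$. Extend $a_n$ by zero to $\mathbb Z$, and put $\hat h_n=a_n\circ N$.

Let $\tilde h\in C[0,1]$. Define $\tilde a(j)=|a_n(j)-\tilde h(j/n)|^p$ for $1\le j\le n$, and $\tilde a(j)=0$ otherwise. Then
\[
\frac1n\sum_j\tilde a(j)\to\|h-\tilde h\|_{L^p}^p,\qquad\max_j\tilde a(j)\le Cn^{1-p\eta},\qquad\sum_j\tilde a(j)^2\le Cn^{2-p\eta}.
\]
Since $\sum_i\tilde a(R_i)=\sum_j\tilde a(j)$, Proposition \ref{key} gives $\int\tilde a(N)\Lambda'\,dx=\sum_j\tilde a(j)+o_P(n)$. With \eqref{intensity}, this yields
\[
\int_0^1\tilde a(N(x))\,dx\le2\|h-\tilde h\|_{L^p}^p+o_P(1).
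\]
Now $N(x)/n\to x$ uniformly in probability, by (a) and the moment bound for $\Lambda'$. It follows that $\|\hat h_n-h\|_{L^p}\le3\|h-\tilde h\|_{L^p}+o_P(1)$. As $\tilde h$ is arbitrary, $\|\hat h_n-h\|_{L^p}=o_P(1)$.

Next, $(\sum_ja_n(j)^2)^{1/2}\le Cn^{\max\{1/2,1/p\}}$, and this exponent is less than $H$. With $c_i=1_{\{i\le k\}}-k/n$, Proposition \ref{key} therefore gives, uniformly in $k$,
\[
S_{k,n}(a)=\sum_{q<M}\sum_{i\le n}c_iH_q(\xi_i)\int_0^1\hat h_ng_{i,q}\,dx+o_P(d_n).
\]
The term $q=0$ is the second term in the lemma. For $1\le q<r$ we have $g_{i,q}=0$, because $U_i$ is a function of $Y_i$. The terms with $q>r$ are $o_P(d_n)$ by \eqref{higher}.

For $q=r$ and continuous $\tilde h$, we have $\int\tilde hg_{i,r}\,dx\to\mu(\tilde h)/r!$ on both segments, because $U_i-F(Y_i)\to0$. As the $g_{i,r}$ are bounded in $L^{p/(p-1)}$, it follows that $\int\hat h_ng_{i,r}\,dx\to\mu(h)/r!$ in probability. Since $\max_k|\cH_r(k)|=O_P(d_n)$, the lemma follows.
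\end{proof}

\subsection{Proofs under local alternatives}

\begin{proof}[Proof of Theorem \ref{local}]
Put $s=p/(p-1)$ and $\ell_n=(g_{1,0}-g_{n,0})/\Delta_n$. By Lemma \ref{expansion}, it suffices to show that $\int\hat h_n\ell_n\,dx\to\alpha(h)$ in probability. For bounded $\psi$,
\begin{equation}\label{drift}
\int_0^1\psi\ell_n\,dx=\int\psi(\bar F(y))\frac{f(y)-f(y-\Delta_n)}{\Delta_n}\,dy.
\end{equation}
We have $f'=0$ almost everywhere on $\{f=0\}$, and $f'\in L^1$ by H\"older's inequality. So for continuous $\psi$, \eqref{drift} tends to $\alpha(\psi)$. The functional $\alpha$ is continuous on $L^p$. It therefore remains to show that $\ell_n$ is bounded in $L^s$.

Approximation by $(f+\eta)^{1/s}$ shows that $f^{1/s}$ is locally absolutely continuous, with
\[
\int|(f^{1/s})'|^s\,dy=s^{-s}\int_{\{f>0\}}|f'/f|^sf\,dy<\infty.
\]
The density $\bar f$ of $\bar F$ satisfies $\bar f(y)\ge c\max\{f(y),f(y-\Delta_n)\}$. Also, $|v-w|\le s\max\{v,w\}^{1-1/s}|v^{1/s}-w^{1/s}|$ for $v,w\ge0$. By \eqref{drift}, H\"older's inequality and duality,
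\begin{align*}
\|\ell_n\|_{L^s}^s&\le\int_{\{\bar f>0\}}\frac{|f(y)-f(y-\Delta_n)|^s}{|\Delta_n|^s\bar f(y)^{s-1}}\,dy\\
&\le C\int\Bigl|\frac{f^{1/s}(y)-f^{1/s}(y-\Delta_n)}{\Delta_n}\Bigr|^s\,dy\le C\int|(f^{1/s})'|^s\,dy.\qedhere
\end{align*}
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Betken, A. and Wendler, M. (2022). Rank-based change-point analysis for long-range dependent time series. \emph{Bernoulli} 28, 2209--2233. Statements are quoted from arXiv:2004.06574.

Buchsteiner, J. (2015). Weak convergence of the weighted sequential empirical process of some long-range dependent data. \emph{Statist. Probab. Lett.} 96, 170--179.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280, 643--689.

Dehling, H., Rooch, A. and Taqqu, M. S. (2013). Non-parametric change-point tests for long-range dependent data. \emph{Scand. J. Stat.} 40, 153--173.

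Dehling, H., Rooch, A. and Taqqu, M. S. (2017). Power of change-point tests for long-range dependent data. \emph{Electron. J. Stat.} 11, 2168--2198.

Dehling, H. and Taqqu, M. S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. \emph{Ann. Statist.} 17, 1767--1783.

Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.

Gowers, W. T. (2001). A new proof of Szemer\'edi's theorem. \emph{Geom. Funct. Anal.} 11, 465--588.

H\'ajek, J. (1961). Some extensions of the Wald--Wolfowitz--Noether theorem. \emph{Ann. Math. Statist.} 32, 506--523.

H\'ajek, J. (1962). Asymptotically most powerful rank-order tests. \emph{Ann. Math. Statist.} 33, 1124--1147.

Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.} 12, 211--227.

Sly, A. and Heyde, C. (2008). Nonstandard limit theorem for infinite variance functionals. \emph{Ann. Probab.} 36, 796--805.

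Taqqu, M. S. (1977). Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. \emph{Z. Wahrsch. Verw. Gebiete} 40, 203--238.

Taqqu, M. S. (1979). Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 53--83.

\endgroup
\end{document}
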